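\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\up}{\to^{*}}

\title{Up-Down Paths between Triangulations of 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any two one-vertex triangulations of a closed 3-manifold, each with at least two tetrahedra, are joined by a path of 2-3 and 3-2 moves. However, the number of tetrahedra may rise and fall many times along such a path. Burton and He conjectured that one rise followed by one fall is always enough. We prove this conjecture. Our main result is that every path of 2-3 and 3-2 moves can be converted to a path with the same ends in which all 2-3 moves come first. The result also covers ideal triangulations and triangulations with several vertices, orientable or not. Earlier theorems of this kind need additional types of moves. The conversion adapts an idea that Dey and Hou used for zigzag persistence: a deletion can be postponed if cells that have to reappear are created as new copies.
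\end{abstract}

\section{Introduction}

In computational topology, a 3-manifold is usually given by a triangulation in the generalized sense, that is, by a set of tetrahedra whose faces are glued in pairs. The basic way to modify a triangulation is the \emph{2-3 move}, which replaces two tetrahedra sharing a triangle by three tetrahedra around a new edge. Its inverse is the \emph{3-2 move}. Matveev~\cite{matveev} and Piergallini~\cite{piergallini} proved that these moves connect all one-vertex triangulations of a closed 3-manifold that have at least two tetrahedra. Their theorem is used to prove the invariance of state sums, and it justifies algorithms that compare manifolds by searching for a path of moves~\cite{burton}.

The theorem says nothing about the order of the moves. Call a path \emph{up-down}, or \emph{unimodal}, if all its 2-3 moves precede all its 3-2 moves. Burton and He~\cite{burtonhe} conjectured that an up-down path always exists. Equivalently, the two triangulations can be made isomorphic by 2-3 moves alone. The difficulty is that moves on overlapping tetrahedra do not commute. Reconciling two such moves takes further moves, which cause new conflicts, and this process has no evident reason to stop. We prove the conjecture in a more general form: \emph{any two triangulations joined by a path of 2-3 and 3-2 moves are joined by an up-down path} (Theorem~\ref{thm:main}). The proof is constructive and self-contained. The theorem of Matveev and Piergallini is needed only to supply the initial path.

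Our strategy comes from the work of Dey and Hou~\cite{deyhou} on zigzag persistence. They convert a sequence of insertions and deletions of simplices to one with all insertions first. This is possible because they pass to $\Delta$-complexes, where a simplex that reappears can be a new copy lying beside the old one. A path of moves is a zigzag of the same kind, since a 2-3 move inserts an edge and a 3-2 move deletes one. Instead of executing a 3-2 move, we use a 2-3 move to create \emph{new copies} of the two tetrahedra that it would have produced. The edge that should have been deleted is stored in a small pillow. Unlike a postponed cell of a filtration, this pillow obstructs later moves. We show that 2-3 moves can always push it out of the way, at the price of subdividing it. We then show that the triangulations with and without the final pillow can be made isomorphic by 2-3 moves. Section~\ref{sec:conv} gives the details.

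\subsection{Related works}

Pachner~\cite{pachner} proved that bistellar moves connect all combinatorial triangulations of a closed PL manifold. In dimension three, Matveev~\cite{matveev} and Piergallini~\cite{piergallini} showed that the moves changing the number of vertices can be avoided for generalized triangulations; see also Amendola~\cite{amendola}. Segerman~\cite{segerman} showed that, apart from small exceptions, paths can also avoid edges of degree one.

Two earlier results are closest to ours. Both use the \emph{0-2 move}, which inserts a pillow of two tetrahedra, or its inverse, the \emph{2-0 move}. Makovetskii~\cite{makovetskii} proved that there is a path consisting of 2-3 and 0-2 moves followed by 3-2 and 2-0 moves. Burton and He~\cite{burtonhe} proved that there is a path consisting of 2-3 moves followed by 2-0 moves, and they studied unimodal paths experimentally. Neither result gives an up-down path in our sense, because the usual factorization of a general 0-2 move uses both 2-3 and 3-2 moves~\cite{matveev}. To our knowledge, the conjecture has remained open. Analogous ordering theorems are due to Coward~\cite{coward} for Reidemeister moves and to Adiprasito and Pak~\cite{adiprasitopak} for stellar moves. Stellar subdivisions create vertices and destroy edges, so the latter theorem does not apply here.

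Several of our tools are standard. Dual spines and 0-2 moves are treated in~\cite{matveev}, and the layering of tetrahedra along flips in~\cite{jacorubinstein}. The moves in Proposition~\ref{prop:slide} follow the classical factorization of an edge subdivision into bistellar moves~\cite{lickorish,pachner}. The final induction is the strip-lemma argument of rewriting theory~\cite{barendregt}.

\section{Preliminaries}

\paragraph{Triangulation.}
A \emph{triangulation} $T$ is a finite set of tetrahedra whose faces are all glued in pairs by affine maps, such that the quotient is connected and no edge is identified with itself in reverse. Two faces of the same tetrahedron may be glued together. We consider triangulations up to combinatorial isomorphism. Truncating the vertices gives a compact 3-manifold $M(T)$, which need not be orientable.

The letters that we put on vertices are \emph{local} names. They specify how the tetrahedra under discussion are glued along the faces mentioned, and different names may denote the same vertex, edge or triangle of $T$. A computation that replaces some distinct tetrahedra by others with the same outer faces is valid however those outer faces are glued, even to each other.

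\paragraph{Dual spine.}
The \emph{spine} of $T$ has a \emph{node} for each tetrahedron, an \emph{arc} for each triangle, and a \emph{region} for each edge. A region is a disc attached along the closed walk that goes once around its edge. An arc is a \emph{loop} if its two ends are at the same node.

Along an arc $ABC$ there are three \emph{sheets} $AB$, $AC$, $BC$, each of which is one passage of the boundary of a region. At a node $ABCD$ there are four arc-ends, named by the faces, and six \emph{corners} of regions, named by the edges. The corner $AB$ joins the arc-ends $ABC$ and $ABD$. The corners $AD$, $BD$, $CD$, which do not touch the arc-end $ABC$, are \emph{transverse} to it. One region may occupy several sheets of an arc or several corners of a node.

\paragraph{2-3 move.}
Let $f=ABC$ be an arc that is not a loop, with nodes $ABCD$ and $ABCE$. The \emph{2-3 move on $f$} replaces these two tetrahedra by $ABDE$, $BCDE$ and $ACDE$. We write $T\to T'$ for one such move and $T\up T'$ for a possibly empty sequence of them. The following can be read off from the definition.

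\begin{fact}\label{fact:23}
A 2-3 move on $f$ removes $f$ and keeps all other arcs. It creates three non-loop arcs $ADE$, $BDE$, $CDE$, which bound a new region $DE$. Every old region survives. In its boundary, each passage along $f$, with its two corners, is contracted to one corner. Each corner transverse to an end of $f$ is expanded to two corners joined by a new arc.
\end{fact}

\begin{theorem}[\cite{matveev,piergallini}; see also~\cite{amendola}]\label{thm:mp}
If $T$ and $T'$ each have at least two tetrahedra and $M(T)$ is homeomorphic to $M(T')$, then $T$ and $T'$ are joined by a path of 2-3 and 3-2 moves.
\end{theorem}

\paragraph{Chord and 0-2 move.}
A \emph{chord} is a simple curve whose interior lies in a region and whose endpoints are two distinct interior points of arcs. It cuts the region into two \emph{halves}. Each half is bounded by the chord and by a part of the boundary walk of the region, which we call a \emph{bank} of the chord.

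Let $c$ be a chord in a region $AB$, with endpoints on arcs $ABC$ and $ABD$. Label its banks $+$ and $-$. The \emph{0-2 move along $c$} cuts the arcs at the endpoints of $c$ and inserts two tetrahedra $ABCD^+$ and $ABCD^-$. These are glued to each other along $ACD$ and $BCD$. The faces $ABC$ and $ABD$ of $ABCD^\pm$ are attached to the loose ends that lead into the bank $\pm$. We denote the result by $T[c]$.

\begin{fact}\label{fact:02}
In $T[c]$, the region containing $c$ is split into its two halves. There are two new non-loop arcs $ACD$ and $BCD$, called \emph{inner}, which bound a new region $CD$. At the endpoints of $c$, the sheets $AC$ and $AD$ each gain a passage along $ACD$, and the sheets $BC$ and $BD$ each gain a passage along $BCD$. The spine is unchanged away from $c$.
\end{fact}

\begin{definition}[Ear]
A bank of $c$ is an \emph{ear} if it has exactly two corners, these lie at different nodes, and it meets the endpoints of $c$ only at its own two ends. An ear runs along exactly one whole arc $f$, and we say that $c$ \emph{cuts off an ear at $f$}.
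\end{definition}

Such a chord exists in every sheet of every non-loop arc $f$: it runs close to $f$ and ends just beyond the two corners. The next identity is elementary, and we claim no novelty for it.

\begin{proposition}\label{prop:ear}
If $c$ cuts off an ear at $f$, then $T\to V\to T[c]$, where $V$ is the result of the 2-3 move on $f$.
\end{proposition}

\begin{proof}
Write $f=ABE$, with nodes $ABCE$ and $ABDE$, so that the ear lies in the sheet $AB$. The move on $f$ gives $ABCD$, $ACDE$ and $BCDE$. Now apply the move on the triangle $CDE$ between the last two. It creates a second edge joining $A$ and $B$, surrounded by new tetrahedra $ABCE$, $ABDE$ and $ABCD$.

The first two of these are copies of the original tetrahedra, with the same outer faces $ACE$, $BCE$, $ADE$, $BDE$. Their faces $ABC$ and $ABD$ are glued to the new $ABCD$. That tetrahedron is glued along $ACD$ and $BCD$ to the earlier $ABCD$, which carries the outer faces $ABC$ and $ABD$. This is $T[c]$.
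\end{proof}

\section{Conversion to up-down path}\label{sec:conv}

\subsection{Overview}

The main task is to move one 3-2 move past any number of 2-3 moves. Thus, given
\[
V\leftarrow U\up W,
\]
we look for a triangulation $Z$ with $V\up Z$ and $W\up Z$. The construction has four steps:
\begin{enumerate}
\item Replace the 3-2 move from $V$ to $U$ by the 2-3 move $V\to U[c]$ of Proposition~\ref{prop:ear}. The result is a copy of $U$ with a pillow inserted.
\item Imitate the moves $U\up W$ in the presence of the pillow. The result is a copy of $W$ with a larger pillow.
\item Bring the pillow into a position where it does not interfere with itself.
\item Remove the pillow two tetrahedra at a time, by building these tetrahedra into $W$.
\end{enumerate}
Section~\ref{sec:patch} defines the objects that record a pillow and its position. Sections~\ref{sec:carry}, \ref{sec:clean} and~\ref{sec:absorb} carry out Steps 2, 3 and 4, and Section~\ref{sec:summary} assembles them.

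\subsection{Patches}\label{sec:patch}

Let $S$ be a convex polygon triangulated by diagonals. Its boundary edges are called \emph{sides}. A \emph{flip} replaces a diagonal by the other diagonal of the quadrilateral around it.

\begin{definition}[Stack and pillow]
Take a sequence of flips starting from $S$. For each flip in turn, lay a tetrahedron on the two triangles being flipped, so that its other two faces are the new triangles. The result $H$ is a \emph{stack} with \emph{bottom} $S$. Its \emph{top} is the last triangulation of the polygon. The \emph{pillow} of $H$ consists of two copies $H^+$ and $H^-$ glued along their tops by the identity. Each triangle $t$ of $S$ gives two outer faces $t^+$ and $t^-$ of the pillow.
\end{definition}

\begin{definition}[Patch]
A \emph{patch} $\Sigma$ in a triangulation $W$ consists of a stack $H$ with bottom $S$, together with the following drawing of the dual tree of $S$ in the spine of $W$.
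\begin{enumerate}
\item Each triangle $t$ of $S$ has a \emph{mark}, which is an interior point of an arc, and an affine identification with the triangle of $W$ dual to that arc. The marks are distinct.
\item Each diagonal of $S$ has a chord joining the marks of its two triangles. The chord leaves each mark in the sheet corresponding to the diagonal, and the two identifications agree on the diagonal. The chords have disjoint interiors.
\end{enumerate}
\end{definition}

Label the two directions along the arc at each mark by $+$ and $-$, so that the $+$ directions at the two ends of each chord lead into the same bank. This is possible because the drawing is a tree. Let $W[\Sigma]$ be obtained by cutting the arcs at all marks and attaching each face $t^\pm$ of the pillow to the loose end in direction $\pm$ at the mark of $t$. If $t$ takes part in no flip, then $t^+=t^-$ and its cut is simply closed again. Since the pillow is symmetric, the choice of labels does not matter.

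If there are no flips, then $W[\Sigma]=W$. If $S$ is a quadrilateral with chord $c$ and there is one flip, then $W[\Sigma]=W[c]$.

We write
\[
(W,\Sigma)\Rightarrow(W',\Sigma')\qquad\text{if}\qquad W\up W'\ \text{ and }\ W[\Sigma]\up W'[\Sigma'].
\]
This relation is transitive. Our goal is to reach a patch with no flips, because then the two triangulations have become equal. An arc of $W$ is \emph{free} if it is not a loop and carries no mark.

\begin{proposition}\label{prop:rules}
Let $\Sigma$ be a patch in $W$.
\begin{enumerate}
\item[(a)] \emph{Free move.} If $W'$ is the result of a 2-3 move on a free arc, then $\Sigma$ is a patch in $W'$ and $(W,\Sigma)\Rightarrow(W',\Sigma)$.
\item[(b)] \emph{Peeling.} Let $c$ be the chord of the diagonal that is flipped first. The remaining flips form a patch $\Sigma'$ in $W[c]$ with $W[c][\Sigma']=W[\Sigma]$. If $c$ cuts off an ear in $W$, then $(W,\Sigma)\Rightarrow(W[c],\Sigma')$.
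\item[(c)] \emph{Splitting.} Let $\rho$ be a chord disjoint from the marks and chords of $\Sigma$. Then $\Sigma$ is a patch in $W[\rho]$, and $\rho$ is a chord in $W[\Sigma]$. If $\rho$ cuts off an ear both in $W$ and in $W[\Sigma]$, then $(W,\Sigma)\Rightarrow(W[\rho],\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Fact~\ref{fact:23}, the marked arcs survive, and so does the cyclic order of the marks around each region. Hence the drawing survives. The two tetrahedra of the move are also glued along the free arc in $W[\Sigma]$, and the same move there gives $W'[\Sigma]$.

(b) Let the first flip replace $AB$ by $CD$. Its two tetrahedra in the pillow are those inserted by the 0-2 move along $c$. Replace the marks of $ABC$ and $ABD$ by marks on the inner arcs $ACD$ and $BCD$, and join these by a chord in the new region $CD$. By Fact~\ref{fact:02}, a chord that ended at an old mark in one of the sheets $AC$, $AD$, $BC$, $BD$ can end at the appropriate new mark instead, in the same position on the boundary of its region. The $+$ directions at the new marks point to $ABCD^+$. This defines $\Sigma'$, and $W[c][\Sigma']$ has the same tetrahedra and gluings as $W[\Sigma]$. The last claim follows from Proposition~\ref{prop:ear}.

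(c) The 0-2 move along $\rho$ changes the spine only near $\rho$. By repeated use of (b), inserting the pillow changes the spine only near the drawing of $\Sigma$. Both $W[\rho][\Sigma]$ and $W[\Sigma][\rho]$ arise by making the same cuts and inserting the same tetrahedra, so they are equal. Now apply Proposition~\ref{prop:ear} to $W$ and to $W[\Sigma]$.
\end{proof}

\subsection{Carrying a patch along 2-3 moves}\label{sec:carry}

Let $BC$ be a side of $S$. To \emph{subdivide $H$ along $BC$}, put a new polygon vertex $D$ between $B$ and $C$. Replace each triangle $BCZ$ by $BDZ$ and $CDZ$, and each tetrahedron $BCZZ'$ by $BDZZ'$ and $CDZZ'$.

The result is again a stack. Indeed, flips that do not involve the triangle on $BC$ are unchanged. Any other flip, after possibly exchanging the names $B$ and $C$, takes place in a quadrilateral with cyclic order $B,C,Z,Z'$ and replaces $BZ$ by $CZ'$. We substitute the flip from $BZ$ to $DZ'$ followed by the flip from $DZ$ to $CZ'$.

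A mark is \emph{next to} a node if, in one direction along its arc, that node is reached without meeting another mark.

\begin{proposition}[Slide]\label{prop:slide}
Let $t=ABC$ be a triangle of $S$ such that $BC$ is a side, and let its mark be next to a node $v=ABCD$. Define $\Sigma'$ by subdividing $H$ along $BC$ and changing the drawing as follows:
\begin{itemize}
\item replace the mark of $t$ by marks on the arc-ends $ABD$ and $ACD$, closer to $v$ than all other marks;
\item join the new marks by a chord across the corner $AD$;
\item extend any chord that ended at the old mark through the corner $AB$ or $AC$ to the new mark there.
\end{itemize}
Then $\Sigma'$ is a patch and $(W,\Sigma)\Rightarrow(W,\Sigma')$.
\end{proposition}

\begin{proof}
No endpoint of a chord passes another mark, so the chords remain disjoint and $\Sigma'$ is a patch. We may assume that $v$ lies in the $+$ direction from the old mark. Then $v$ lies in the $-$ direction from both new marks.

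List the tetrahedra of the pillow that contain the side $BC$, in order from $t^+$ to $t^-$:
\[
BCZ_0Z_1,\quad BCZ_1Z_2,\quad\dots,\quad BCZ_{m-1}Z_m,
\]
where $BCZ_0=t^+$ and $BCZ_m=t^-$. They are distinct from each other and from $v=BCDZ_0$. If $m=0$, then $W[\Sigma']=W[\Sigma]$. Otherwise, for $i=0,\dots,m-1$, apply in $W[\Sigma]$ the 2-3 move on the triangle $BCZ_i$:
\[
BCDZ_i,\ BCZ_iZ_{i+1}\quad\longmapsto\quad BCDZ_{i+1},\ BDZ_iZ_{i+1},\ CDZ_iZ_{i+1}.
\]
These moves replace every listed tetrahedron by its two halves, which gives the subdivided pillow. Its faces $ABD^+$ and $ACD^+$ are attached where the faces $ABD$ and $ACD$ of $v$ were attached.

The remaining tetrahedron $BCDZ_m$ is a new copy of $v$. Its face $BCD$ is attached as before, and its face $ABC$ is attached where $t^-$ was. Its other two faces are glued to the faces $ABD^-$ and $ACD^-$ of the subdivided pillow. This is $W[\Sigma']$.
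\end{proof}

We control the shape of the stack by sliding only along certain sides.

\begin{definition}[Join patch]
For $a,b\geq1$, consider the polygon with vertices $X_0,\dots,X_a,Y_b,\dots,Y_0$ in cyclic order. A \emph{join patch} is a patch whose stack is the simplicial complex with tetrahedra
\[
X_{i-1}X_iY_{j-1}Y_j\qquad(1\le i\le a,\ 1\le j\le b),
\]
and whose bottom consists of the triangles $X_{i-1}X_iY_0$ and $X_aY_{j-1}Y_j$. The sides $X_{i-1}X_i$ and $Y_{j-1}Y_j$ are \emph{principal}. The diagonal $X_aY_0$ is \emph{central}.
\end{definition}

The patch of a single 0-2 move is a join patch with $a=b=1$. Each bottom triangle of a join patch has exactly one principal side. A slide along that side gives another join patch, with $a$ or $b$ increased by one.

\begin{proposition}\label{prop:carry}
If $\Sigma$ is a join patch in $U$ and $U\up W$, then $(U,\Sigma)\Rightarrow(W,\Sigma')$ for some join patch $\Sigma'$.
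\end{proposition}

\begin{proof}
It suffices to treat one move, on an arc $f$. Choose a node $v$ of $f$. Slide the marks of $f$ over $v$ along their principal sides, starting with the one next to $v$. The new marks lie on the other three arc-ends at $v$. None of these belongs to $f$, because $f$ is not a loop. So $f$ becomes free, and Proposition~\ref{prop:rules}(a) applies.
\end{proof}

\subsection{Conversion to clean patch}\label{sec:clean}

Each side of $S$ determines a sheet at the mark of its triangle, and hence a region of $W$.

\begin{definition}[Roomy and clean patches]
A side is \emph{safe} if its region contains no chord of the patch. A mark is \emph{solitary} if it is the only mark on its arc. A patch is \emph{roomy} if every node meets a free arc. It is \emph{clean} if it is roomy, all marks are solitary, and all sides are safe.
\end{definition}

\begin{remark}\label{rem:clean}
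Every sheet at a mark corresponds to a side or to a diagonal. So if a region contains a chord of a clean patch, then each passage of its boundary through a mark is an endpoint of a chord in that region.
\end{remark}

\begin{proposition}\label{prop:preserve}
Free moves and splitting preserve roominess, solitary marks and safe sides. Peeling preserves cleanness.
\end{proposition}

\begin{proof}
Free moves and splitting never merge arcs or regions, and they add no mark or chord to the patch. So solitary marks and safe sides are preserved. After a free move, each new node meets a new arc, which is free, and every other node keeps its free arc. After splitting, each new node meets an inner arc, which is free. An old node keeps either its free arc or a piece of it that leads to a new node.

Now peel a clean patch along $c$. The two removed marks were solitary, so cutting their arcs gives four unmarked arcs, each joining an old node to a new one. These are free, and no free arc is lost. The two new marks lie on different inner arcs. The regions of the sides do not contain $c$ and so are not split, and the only new chord lies in the new region. Hence the patch remains clean.
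\end{proof}

The next proposition prepares three new regions before a slide, so that the new diagonal and the two new sides each get a region of their own.

\begin{proposition}[Protected slide]\label{prop:protected}
Let $\Sigma$ be roomy. Let $t=ABC$ be a triangle of $S$ such that $BC$ is a side and the mark of $t$ is next to a node. Then $(W,\Sigma)\Rightarrow(W',\Sigma')$, where $\Sigma'$ is roomy and its stack is $H$ subdivided along $BC$. The two new marks are solitary and the two new sides are safe. All other solitary marks stay solitary, and all other safe sides stay safe.
\end{proposition}

\begin{proof}
Let $v=ABCD$ be the node, and let $g_1,g_2,g_3$ be its arc-ends other than $ABC$. The arc at $ABC$ is marked and the patch is roomy, so we may assume that the arc at $g_1$ is free. Put $g_4=g_1$, and let $\kappa_i$ be the corner joining $g_i$ and $g_{i+1}$. The corners $\kappa_1,\kappa_2,\kappa_3$ are $AD,BD,CD$ in some order.

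For $i=1,2,3$ we do the following, knowing that the arc at $g_i$ is free. In the sheet along this arc that contains $\kappa_i$, take a chord $\rho_i$ that cuts off an ear. Choose it so close to the arc that the ear contains no mark and $\rho_i$ is disjoint from the drawing. Then $\rho_i$ also cuts off an ear when the pillow is inserted, and we split along it by Proposition~\ref{prop:rules}(c).

One endpoint of $\rho_i$ lies on $g_{i+1}$ close to $v$, and the other lies close to a node different from $v$. So afterwards the arc at $g_{i+1}$ is free and leads to a new node, and the mark of $t$ is still next to $v$. The corner $\kappa_i$ now lies in the region $R_i$ that was cut off. This region has no mark on its boundary and no other corner at $v$. The later chords $\rho_j$ therefore lie in other regions, and they add only unmarked arcs to the boundary of $R_i$.

After the three rounds, $R_1,R_2,R_3$ are distinct regions with no marks on their boundaries. The arc-ends $g_1,g_2,g_3$ belong to three distinct free arcs, each leading to a new node. By Proposition~\ref{prop:preserve}, the patch is still roomy, and no solitary mark or safe side has been lost.

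Now apply Proposition~\ref{prop:slide}. The new marks lie on two of these three arcs, so they are solitary. The only region that gains a chord is the one containing the corner $AD$. It differs from the regions of $BD$ and $CD$. It also differs from the region of every old side, since it had no mark on its boundary. This proves the claims about marks and sides.

It remains to check roominess. The node $v$ keeps the third free arc. Each new node meets an inner arc, or a piece of one, which is free and does not end at $v$. No other node meets the two newly marked arcs.
\end{proof}

Call a diagonal of $S$ \emph{thin} if it lies in exactly two tetrahedra of $H$, and these contain one adjacent bottom triangle each and share a triangle containing the diagonal.

\begin{proposition}\label{prop:clean}
Let $\Sigma$ be a join patch in a triangulation $W$ with at least two tetrahedra. Then $(W,\Sigma)\Rightarrow(W',\Sigma')$, where $\Sigma'$ is clean and all its diagonals except one are thin.
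\end{proposition}

\begin{proof}
First we make the patch roomy. Suppose that a node $v$ meets no free arc. Since $W$ is connected and has at least two nodes, $v$ meets a non-loop arc $f$. Slide all marks of $f$ over $v$ as in Proposition~\ref{prop:carry}. The new marks land on arcs at $v$, none of which was free, and $f$ becomes free. So the set of free arcs grows, and repeating this gives a roomy join patch.

Next, call the present marks \emph{old}. While an old mark remains, choose one that is next to a node and apply a protected slide along its principal side. The marks created in this way are solitary and stay solitary. Hence an arc with an old mark carries only old marks, and the choice is always possible. Each step removes one old mark. In the end we have a roomy join patch in which all marks are solitary and all principal sides are safe. Every former principal side has been subdivided, so $a,b\ge2$.

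Finally, apply protected slides along the two remaining sides $X_0Y_0$ and $X_aY_b$. This is possible because a solitary mark is next to a node. The patch is now clean.

We check the diagonals. Before the last two slides, the diagonal $X_iY_0$ with $0<i<a$ lies exactly in $X_{i-1}X_iY_0Y_1$ and $X_iX_{i+1}Y_0Y_1$, so it is thin. The same holds for $X_aY_j$ with $0<j<b$. Subdividing $X_0Y_0$ at a vertex $D$ splits only the tetrahedron $X_0X_1Y_0Y_1$. The new diagonal $DX_1$ lies in its two halves and is thin. The only old edge that lies in both halves is $X_1Y_1$, which is not in the bottom since $a\geq2$. So thin diagonals stay thin. Symmetrically, subdividing $X_aY_b$ splits only $X_{a-1}X_aY_{b-1}Y_b$, and its edge $X_{a-1}Y_{b-1}$ is not in the bottom since $b\ge2$. Thus every diagonal except the central one is thin.
\end{proof}

\subsection{Absorbing a clean patch}\label{sec:absorb}

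Call a chord of a patch \emph{outermost} if one of its halves contains no other chord of the patch.

\begin{proposition}\label{prop:shrink}
Let $c$ be an outermost chord of a clean patch, and let $\pi$ be the bank of a half that contains no other chord. Then a sequence of free moves turns $\pi$ into an ear.
\end{proposition}

\begin{proof}
Orient $\pi$ from one endpoint $x$ of $c$ to the other endpoint $y$. By Remark~\ref{rem:clean}, the interior of $\pi$ passes through no mark. So $\pi$ consists of an initial piece of the arc of $x$, some passages along whole unmarked arcs, and a final piece of the arc of $y$. Let $\ell$ be the number of its corners. The marks $x$ and $y$ lie on different arcs, so $\ell\ge1$. Free moves preserve all of these properties.

We use two kinds of steps, depending on the arc $f$ that follows the first corner of $\pi$.
\begin{itemize}
\item If $f$ is free, a \emph{contraction} is the 2-3 move on $f$.
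\item If $f$ is not free, then neither arc-end of the first corner belongs to a free arc. By roominess, the node of this corner meets a free arc, and the corner is transverse to it. An \emph{expansion} is the 2-3 move on that arc. By Fact~\ref{fact:23}, the first corner of $\pi$ is then followed by a new arc, which is free.
\end{itemize}
Apply one expansion if $f$ is not free. Then apply contractions for as long as $\ell\ge2$. We show that these contractions are possible and that they stop.

In a contraction, name the first corner $AB$ and its node $v=ABCD$, where $ABD$ is the end of the arc of $x$ and $f=ABC$. Let $w=ABCE$ be the other node of $f$. After the move, the first corner is the corner $AB$ of the node $ABDE$, and $\pi$ leaves it through the arc-end $ABE$. If still $\ell\geq2$, the arc at $ABE$ is unmarked. It is not a loop, because the other arc-ends at this node belong to the marked arc of $x$ and to the new arcs $ADE$ and $BDE$. So the next contraction is possible.

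From the second contraction on, none of the corners $AD$, $BD$, $CD$ of $v$ belongs to $\pi$. Indeed, $AD$ and $BD$ touch the arc of $x$, and the only corner of $\pi$ that does so is the first one. The corner $CD$ lies in the region created by the previous contraction.

Let $\Phi$ be the number of unordered pairs of corners of $\pi$ that lie at a common node, not counting pairs at the node of the first corner. Consider any contraction after the first. It replaces $v$ and $w$ by $ABDE$, $BCDE$ and $ACDE$, and pairs at $ABDE$ are not counted. By the previous paragraph, the corners of $\pi$ at $BCDE$ are among $BC,BE,CE$, and those at $ACDE$ are among $AC,AE,CE$. Each of them belongs to $\pi$ only if the corner of the same name at $w$ did. Hence the pairs at these two nodes inject into the pairs at $w$ that do not involve $AB$.

If $\pi$ had a corner at $w$ other than $AB$, it follows that $\Phi$ decreases. Otherwise, $\Phi$ does not increase and $\ell$ decreases by one. So $(\Phi,\ell)$ decreases lexicographically, and the contractions stop with $\ell=1$.

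Now the only corner of $\pi$ is followed by the arc of $y$, which is not free. One expansion gives exactly two corners joined by a new non-loop arc. So $\pi$ is an ear.
\end{proof}

The flips of a stack must be peeled in order, and the chord of the next flip need not be outermost. We therefore separate the chords before peeling.

\begin{proposition}\label{prop:absorb}
Let $\Sigma$ be a clean patch in $W$ such that all its diagonals except at most one are thin. Then there is a triangulation $Z$ with $W\up Z$ and $W[\Sigma]\up Z$.
\end{proposition}

\begin{proof}
Suppose that some region contains at least two chords. Since they are disjoint, at least two of them are outermost. Choose an outermost chord $c$ whose diagonal is thin, and turn the bank of its empty half into an ear by Proposition~\ref{prop:shrink}. We may assume that this is the bank $-$. Let $\rho$ be a chord parallel and very close to $c$ in the half $+$.

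In the current triangulation, $\rho$ cuts off the same two corners as $c$. Its endpoints lie on two different marked arcs, so it cuts off an ear. When the pillow is inserted, the endpoints of $\rho$ lie just outside the two bottom triangles of $H^+$ adjacent to the diagonal of $c$. One bank of $\rho$ then goes around this diagonal through $H^+$. Since the diagonal is thin, this bank is also an ear. We may therefore split along $\rho$ by Proposition~\ref{prop:rules}(c).

The split separates $c$ from the other chords in its region, so the number of regions containing a chord increases. The stack is unchanged, and the patch stays clean by Proposition~\ref{prop:preserve}. After finitely many repetitions, each region contains at most one chord.

Now let $c$ be the chord of the first flip. It is outermost, so Proposition~\ref{prop:shrink} makes it cut off an ear, and we peel it by Proposition~\ref{prop:rules}(b). The patch stays clean. Each region still contains at most one chord, since the new chord lies in a new region. Repeat this until no flip is left.

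We have shown that $(W,\Sigma)\Rightarrow(Z,\Sigma')$, where $\Sigma'$ has no flips. Since $Z[\Sigma']=Z$, the claim follows.
\end{proof}

\subsection{Summary of path conversion}\label{sec:summary}

Algorithm~\ref{alg:switch} collects the steps. Each step is a finite sequence of 2-3 moves on the current triangulation and on its copy with the pillow inserted.

\begin{algorithm}[ht]
\caption{Moving one 3-2 move past a sequence of 2-3 moves}\label{alg:switch}
\begin{algorithmic}[1]
\Procedure{Switch}{$V\leftarrow U\up W$}
\State let $\Sigma$ be the join patch of a chord cutting off an ear at the arc of $U\to V$
\State carry $\Sigma$ from $U$ to $W$ \Comment{Proposition~\ref{prop:carry}}
\State make $\Sigma$ clean \Comment{Proposition~\ref{prop:clean}}
\While{some region contains two chords} \Comment{Proposition~\ref{prop:absorb}}
\State split off an outermost chord whose diagonal is thin
\EndWhile
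\While{$\Sigma$ has a flip}
\State make the chord of the first flip cut off an ear, and peel it
\EndWhile
\State \Return the current triangulation $Z$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:switch}
If $U\to V$ and $U\up W$, then there is a triangulation $Z$ with $V\up Z$ and $W\up Z$.
\end{proposition}

\begin{proof}
Let $c$ cut off an ear at the arc of the move $U\to V$. Then $V\to U[c]$ by Proposition~\ref{prop:ear}. The chord $c$ defines a join patch in $U$, so Proposition~\ref{prop:carry} gives a join patch $\Sigma$ in $W$ with $U[c]\up W[\Sigma]$. Since $U$ admits a 2-3 move, $W$ has at least two tetrahedra. Propositions~\ref{prop:clean} and~\ref{prop:absorb} now give $Z$ with $W\up Z$ and
\[
V\to U[c]\up W[\Sigma]\up Z.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
If two triangulations $T$ and $T'$ are joined by a path of 2-3 and 3-2 moves, then there is a triangulation $Z$ with $T\up Z$ and $T'\up Z$. That is, they are joined by an up-down path.
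\end{theorem}

\begin{proof}
We use induction on the length of the path, the case of length zero being trivial. Let $U$ be the triangulation that follows $T$. By induction, there is a triangulation $W$ with $U\up W$ and $T'\up W$. If $T\to U$, take $Z=W$. If $U\to T$, Proposition~\ref{prop:switch} gives $Z$ with $T\up Z$ and $W\up Z$, and then also $T'\up Z$.
\end{proof}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] Any two one-vertex triangulations of a closed 3-manifold, each with at least two tetrahedra, are joined by a sequence of 2-3 moves followed by a sequence of 3-2 moves.
\item[(b)] More generally, let $T_1,\dots,T_k$ each have at least two tetrahedra, and let the manifolds $M(T_i)$ be homeomorphic. Then a single triangulation can be reached from every $T_i$ by 2-3 moves alone. This applies in particular to ideal triangulations of the same manifold.
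\item[(c)] Any two triangulations of a closed 3-manifold are joined by a path that uses 1-4, 2-3, 3-2 and 4-1 moves in this order. Here a 1-4 move subdivides a tetrahedron at a new interior vertex, and a 4-1 move is its inverse.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (b) follows from Theorems~\ref{thm:mp} and~\ref{thm:main} by induction on $k$. If $T$ triangulates a closed manifold with $v$ vertices, then $M(T)$ is that manifold with $v$ open balls removed. So (a) is a special case of (b). For (c), first apply 1-4 moves to both triangulations until they have the same number of vertices and at least two tetrahedra each, and then use (b).
\end{proof}

\begin{remark}
Part (a) is the conjecture of Burton and He. The assumption of two tetrahedra cannot be dropped, since a triangulation with one tetrahedron admits neither a 2-3 nor a 3-2 move.
\end{remark}

\section{Conclusions}

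We have shown that 3-2 moves can always be postponed to the end of a path. The edge that a 3-2 move would delete is kept in a pillow, and the tetrahedra needed later are created as new copies. As one consequence, consider a property of triangulations that is preserved by 2-3 moves. If it holds for one triangulation as in Corollary~\ref{cor:main}(b), then 2-3 moves alone can establish it from any other. Two questions remain:
\begin{itemize}
\item The conversion of Dey and Hou preserves the length of a filtration, whereas ours can make a path much longer. Carrying a patch past one move may double the number of marks, and Algorithm~\ref{alg:switch} is called once for every 3-2 move. Is there always an up-down path whose length is polynomial in the length of the given path and the size of its first triangulation?
\item Our construction relies on multiple edges and on tetrahedra sharing several faces. Does Corollary~\ref{cor:main}(c) hold for simplicial triangulations if every intermediate triangulation must also be simplicial?
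\end{itemize}

\begin{thebibliography}{99}

\bibitem{adiprasitopak}
Karim Adiprasito and Igor Pak.
\newblock All triangulations have a common stellar subdivision.
\newblock arXiv:2404.05930, 2024.

\bibitem{amendola}
Gennaro Amendola.
\newblock A calculus for ideal triangulations of three-manifolds with embedded arcs.
\newblock {\em Mathematische Nachrichten}, 278(9):975--994, 2005.

\bibitem{barendregt}
Henk Barendregt.
\newblock {\em The Lambda Calculus: Its Syntax and Semantics}.
\newblock North-Holland, revised edition, 1984.

\bibitem{burton}
Benjamin A. Burton.
\newblock The Pachner graph and the simplification of 3-sphere triangulations.
\newblock In {\em Proceedings of the 27th Annual Symposium on Computational Geometry}, 2011.

\bibitem{burtonhe}
Benjamin A. Burton and Alexander He.
\newblock Connecting 3-manifold triangulations with unimodal sequences of elementary moves.
\newblock {\em Discrete \& Computational Geometry}, 2025. arXiv:2012.02398.

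\bibitem{coward}
Alexander Coward.
\newblock Ordering the Reidemeister moves of a classical knot.
\newblock {\em Algebraic \& Geometric Topology}, 6:659--671, 2006.

\bibitem{deyhou}
Tamal K. Dey and Tao Hou.
\newblock Fast computation of zigzag persistence.
\newblock In {\em 30th Annual European Symposium on Algorithms}, 2022. arXiv:2204.11080.

\bibitem{jacorubinstein}
William Jaco and J. Hyam Rubinstein.
\newblock Layered-triangulations of 3-manifolds.
\newblock arXiv:math/0603601, 2006.

\bibitem{lickorish}
W. B. R. Lickorish.
\newblock Simplicial moves on complexes and manifolds.
\newblock {\em Geometry \& Topology Monographs}, 2:299--320, 1999.

\bibitem{makovetskii}
A. Yu. Makovetskii.
\newblock Transformations of special spines and special polyhedra.
\newblock {\em Mathematical Notes}, 65, 1999.

\bibitem{matveev}
Sergei Matveev.
\newblock {\em Algorithmic Topology and Classification of 3-Manifolds}.
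\newblock Springer, second edition, 2007.

\bibitem{pachner}
Udo Pachner.
\newblock P.L. homeomorphic manifolds are equivalent by elementary shellings.
\newblock {\em European Journal of Combinatorics}, 12(2):129--145, 1991.

\bibitem{piergallini}
Riccardo Piergallini.
\newblock Standard moves for standard polyhedra and spines.
\newblock {\em Rendiconti del Circolo Matematico di Palermo (2), Supplemento}, 18:391--414, 1988.

\bibitem{segerman}
Henry Segerman.
\newblock Connectivity of triangulations without degree one edges under 2-3 and 3-2 moves.
\newblock {\em Proceedings of the American Mathematical Society}, 145(12):5391--5404, 2017.

\end{thebibliography}

\end{document}
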